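\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\dif}{\mathop{}\!\mathrm d}
\newcommand{\CTCS}{\operatorname{CTCS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eqlaw}{\overset{\mathrm{law}}{=}}
\newcommand{\tolaw}{\xrightarrow[n\to\infty]{\mathrm{law}}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textit{Step #1.}}\ }

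\title[Exact heights of binary fragmentation trees]
{Exact heights and the absence of freezing in binary fragmentation trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the height of the continuous-time critical beta-splitting tree
with $n$ leaves is distributed, for every $n$, as the second largest of $n$
independent exponential variables of mean $2$. The same law holds for every
binary splitting rule, random or deterministic, once pairs of labels separate
at unit rate on average. This identifies the random shift in the known Gumbel
limit of the height, and hence the whole limiting extremal process.

We then consider binary fragmentations with an arbitrary, non-exchangeable
cut measure. The number of unseparated pairs satisfies a universal moment
bound of every order below $3/2$, and this exponent is optimal. Consequently
the union bound over pairs always gives the tail of the height up to an
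absolute constant: the height of a binary fragmentation never freezes. We also
bound its distribution function below by a determinant. Finally, for
separation times in the frozen regime of a general homogeneous fragmentation,
we compute the law of the first gap.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The critical beta-splitting tree: an exact formula}
Aldous~\cite{AldousCladograms} proposed the beta-splitting trees as simple
models of phylogenies. The critical member of the family has a continuous-time
version, $\CTCS(n)$. It starts from the single clade $[n]=\{1,\dots,n\}$. A
clade with $m\ge2$ labels lives for an exponential time of rate
$h_{m-1}=\sum_{j<m}1/j$. It is then replaced by a uniformly chosen subset of
size $i$ and the complement of that subset, where $i\in\{1,\dots,m-1\}$ has
probability proportional to $1/(i(m-i))$. Distinct clades evolve
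independently. The \emph{height} $D_n^*$ is the time of the last split.

So far the height has been studied asymptotically. Aldous and
Pittel~\cite{AldousPittel} bounded it by $(2+o(1))\log n$, and Aldous and
Janson~\cite[Open Problem~3]{AldousJansonII} asked for the correct constant.
That constant is $2$; as observed in \cite{Ma}, this can be obtained from the
fragmentation representation of \cite{AldousJansonIII} and the method of
Joseph~\cite{Joseph}. Chorbadzhiyska, Minchev and
Savov~\cite[Theorem~2.12]{CMS} and Ma~\cite{Ma} then proved independently that
\begin{equation}\label{eq:known}
 \P(D_n^*-2\log n\le x)\xrightarrow{n\to\infty}
 \E\bigl[\exp\{-\tfrac12W_2e^{-x}\}\bigr],
\end{equation}
where $W_2$ is defined as the limit of an additive martingale. Ma also
expressed the joint limit of the last split times in terms of $W_2$.

It turns out that the problem has a closed-form solution for every $n$.
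Throughout, $\mathsf E_1,\mathsf E_2,\dots$ are independent standard
exponential variables, and $\chi_3^2$ is an independent chi-square variable
with three degrees of freedom.

\begin{theorem*}[$\CTCS(n)$]
For every $n\ge2$ and $t\ge0$,
\[
 \P(D_n^*\le t)=\bigl(1-e^{-t/2}\bigr)^{n-1}\bigl(1+(n-1)e^{-t/2}\bigr),
 \qquad\text{that is,}\qquad
 D_n^*\eqlaw\sum_{k=2}^n\frac2k\,\mathsf E_k .
\]
In particular $\E[D_n^*]=2(h_n-1)$. The limit in \eqref{eq:known} equals
$(1+e^{-x/2})\exp\{-e^{-x/2}\}$, and $W_2\eqlaw1/\chi_3^2$.
\end{theorem*}

\subsection{General fragmentation trees: main results}
Let $V$ be a set of $n\ge2$ labels. Suppose that we are given a rate
$Q_B(\rho)\in[0,\infty)$ for each $B\subset V$ and each partition $\rho$ of
$B$ into at least two parts. Start from the single block $V$, and let every
block $B$, independently of the others, be replaced by the parts of $\rho$ at
rate $Q_B(\rho)$. We write $\Pi(t)$ for the partition of $V$ at time $t$ and
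call the resulting genealogy a \emph{fragmentation tree}. Its height
$D^*\in(0,\infty]$ is the first time at which all blocks are singletons. A
block is \emph{accessible} if it appears with positive probability. The tree is
\emph{binary} if accessible blocks only split into two parts.

\medskip
\noindent\textbf{A universal law for the height.}
We first fix the unit of time by requiring that a uniformly chosen pair of
labels in a block separates at rate one:
\begin{equation}\label{eq:unit}
 \sum_\rho Q_B(\rho)\,\operatorname{sep}(\rho)=\binom{|B|}2
 \qquad\text{for every accessible }B. \tag{$\mathrm A^{\mathrm{pair}}$}
\end{equation}
Here $\operatorname{sep}(\rho)$ counts the pairs of labels lying in different
parts of $\rho$. This condition restricts the clocks but not the splitting
probabilities. For $m\ge1$, put
\begin{equation}\label{eq:fm}
 f_m(t):=\P\bigl(\operatorname{Bin}(m,e^{-t/2})\le1\bigr)
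 =\bigl(1-e^{-t/2}\bigr)^{m-1}\bigl(1+(m-1)e^{-t/2}\bigr).
\end{equation}

\begin{theorem}[Exact height law]\label{thm:exact}
Assume \eqref{eq:unit}. If the tree is binary, then $\P(D^*\le t)=f_n(t)$ for
all $t\ge0$, and so $D^*\eqlaw\sum_{k=2}^n2\mathsf E_k/k$. If it is not
binary, then $\P(D^*\le t)>f_n(t)$ for all $t>0$.
\end{theorem}

The main examples are the restrictions to $[n]$ of Bertoin's homogeneous
fragmentations \cite[Chapter~3]{Bertoin}. Such a process is exchangeable and
consistent under restriction. It is specified by an erosion coefficient
$c\ge0$ and a dislocation measure $\nu$ on ranked sequences
$\mathbf s=(s_i)$ with $\sum_is_i\le1$. Any $m\ge2$ given labels stay in one
block for an exponential time of rate $\kappa(m)$, where
\[
 \kappa(\theta):=c\theta+\int\Bigl(1-\sum_is_i^\theta\Bigr)\nu(\dif\mathbf s).
\]
Thus \eqref{eq:unit} just says that $\kappa(2)=1$. Let $X_i(t)$ be the
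asymptotic frequencies of the blocks, and let
$W_2:=\lim_{t\to\infty}e^{\kappa(2)t}\sum_iX_i(t)^2$. The \emph{separation
time} of a set of labels is the first time at which no block contains it.
Following \cite{Ma}, we write
$D^*_{n,r}=D^{(1)}_{n,r}\ge D^{(2)}_{n,r}\ge\cdots$ for the separation times of
the subsets of $[n]$ of size $q=r+1$, listed with multiplicity. The height is
$D^*_{n,1}$.

\begin{corollary}[Explicit extremal process]\label{cor:explicit}
Suppose that $\kappa(2)=1$ and that $\nu$ is nonzero and carried by
$\{s_1+s_2=1\}$. Then $D^*_{n,1}$ has distribution function $f_n$, and
$W_2\eqlaw1/\chi_3^2$ has density $(2\pi)^{-1/2}x^{-5/2}e^{-1/(2x)}$.
Moreover, for every $k\ge1$,
\[
 \bigl(D^{(j)}_{n,1}-2\log n\bigr)_{j=1}^k\tolaw
 \Bigl(-\log\bigl(2\chi_3^2\,(\mathsf E_1+\dots+\mathsf E_j)\bigr)\Bigr)_{j=1}^k .
\]
\end{corollary}

By \cite{AldousJansonIII}, $\CTCS(n)$ is the case in which $c=0$ and $\nu$ is
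obtained by ranking $(x,1-x)$ under $\dif x/(2x(1-x))$. The theorem of the
previous subsection follows.

\medskip
\noindent\textbf{No freezing, even without exchangeability.}
In Corollary~\ref{cor:explicit}, the height is attained when the expected
number of unseparated pairs is of order one. This can fail when blocks break
into many parts. The expectation is then carried by rare events, and the
height is smaller by a constant factor. This is the \emph{freezing} studied in
\cite{Joseph,Ma}. Our second main result is that for binary splits it cannot
occur, even when the labels have no symmetry at all and different pairs
separate at different rates.

Let $w$ assign an arbitrary rate $w(C)\in[0,\infty)$ to each $C\subset V$. In
the \emph{binary fragmentation with cut measure $w$}, every block $B$ is
independently replaced by $B\cap C$ and $B\setminus C$ at rate $w(C)$; nothing
happens if one of these sets is empty. Condition \eqref{eq:unit} is not
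assumed. Labels $i$ and $j$ separate at rate
\[
 d_{ij}:=\sum_{C:\,|C\cap\{i,j\}|=1}w(C)\quad(i\neq j),\qquad d_{ii}:=0 .
\]
Let $N_t$ be the number of pairs of labels that share a block at time $t$.
Then $\{D^*>t\}=\{N_t>0\}$ and
\[
 \lambda_t:=\E[N_t]=\sum_{\{i,j\}\subset V,\ i\ne j}e^{-td_{ij}} .
\]

\begin{theorem}[Binary fragmentations do not freeze]\label{thm:nofreeze}
For every $p\in(1,3/2)$ there is a constant $K_p<\infty$, depending only on
$p$, such that for every finite $V$, every cut measure $w$ and every $t\ge0$,
\begin{equation}\label{eq:moment}
 \E[N_t^p]\le K_p\,(\lambda_t+\lambda_t^p).
\end{equation}
No such constant exists for $p=3/2$. Furthermore, there is an absolute
constant $c_0>0$ such that
\begin{equation}\label{eq:tail}
 c_0\min\{1,\lambda_t\}\le\P(D^*>t)\le\min\{1,\lambda_t\}.
\end{equation}
\end{theorem}

Thus the tail of the height is determined, up to an absolute constant, by the
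$\binom n2$ numbers $d_{ij}$, although the process has exponentially many
parameters. The exact formula also has a counterpart in this setting.

\begin{theorem}[Determinantal bound]\label{thm:det}
For every cut measure $w$ and every $t\ge0$,
\[
 \P(D^*\le t)\ge\det\bigl(e^{-td_{ij}/2}\bigr)_{i,j\in V}.
\]
Equality holds if, for each $C$ with $w(C)>0$, there are numbers
$(x_i)_{i\in V}$ such that $d_{ij}=x_i+x_j$ for all $i\in C$ and $j\notin C$.
\end{theorem}

The condition for equality holds when $w$ is exchangeable. It also holds when
$V$ is a set of vertices of a tree and the cuts are those made by its edges.

\medskip
\noindent\textbf{The frozen regime.}
We return to a general homogeneous fragmentation. Let $\theta_*$ be the
maximizer of $\kappa(\theta)/\theta$ and put $\kappa_*:=\kappa(\theta_*)$. For
$q>\theta_*$, Ma~\cite{Ma} proved that the largest separation times of
$q$-sets converge to a decorated Poisson process, and that the limiting gaps
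have atoms at zero. The decoration $\mathcal D_q^\star$ is described there
implicitly; see Proposition~\ref{prop:ma} below. We compute the first gap.

\begin{theorem}[The first gap]\label{thm:gap}
Consider a homogeneous fragmentation with $\kappa(2)>0$, and let $q=r+1\ge2$.
\begin{enumerate}[(i)]
\item For all $n>q$ and $y\ge0$,
\[
 \P\bigl(D^{(1)}_{n,r}-D^{(2)}_{n,r}>y\bigr)
 =\frac{n\kappa(q)}q\,\E\bigl[D^*_{n,r}-D^*_{n-1,r}\bigr]\,e^{-\kappa(q)y}.
\]
\item Suppose that $q>\theta_*$ and that the assumptions of
Proposition~\ref{prop:ma} hold. Then, for all $y\ge0$,
\[
 \P\bigl(D^{(1)}_{n,r}-D^{(2)}_{n,r}>y\bigr)\xrightarrow{n\to\infty}
 \varrho_q\,e^{-\kappa(q)y},
 \qquad\text{where}\quad
 \varrho_q:=\frac{\kappa(q)/q}{\kappa_*/\theta_*}<1 .
\]
The decoration satisfies
$\P\bigl(\mathcal D_q^\star([-y,0])=1\bigr)
=\varrho_q\,e^{-(\kappa(q)/\kappa_*-1)y}$.
\end{enumerate}
\end{theorem}

The atom at zero therefore has mass $1-\varrho_q$. This is exactly the
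fraction by which freezing shortens the first-moment prediction
$q\log n/\kappa(q)$ for $D^*_{n,r}$.

\begin{remark}[Related work]
The limiting profile $(1+x)e^{-x}$ is known in kinetic theory. Baldassarri,
Marini Bettolo Marconi and Puglisi~\cite{BMP} found it as the Fourier transform
of a self-similar solution of the one-dimensional inelastic Maxwell model,
valid for every restitution coefficient. The corresponding inverse gamma law
appears in models of wealth exchange \cite{Slanina,PareschiToscani}. For a
single splitting ratio, the equation solved in these papers is the fixed-point
equation for $W_2$. The same law is also the area of a growth-fragmentation in
\cite{BBCK}. To our knowledge, the finite-$n$ height law and
Theorems~\ref{thm:nofreeze}--\ref{thm:gap} are new.

The potential used for Theorem~\ref{thm:nofreeze} is modelled on the classical
$L^p$ criterion for additive martingales \cite{KahanePeyriere,Biggins}.
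Theorem~\ref{thm:gap}(i) is in the spirit of the relation between height
increments and deepest nodes of binary search trees used by
Robson~\cite{Robson}.
\end{remark}

\begin{remark}[What remains implicit]
In the frozen regime we do not identify the full decoration, nor the law of the
derivative martingale limit. We have not optimized the constants in
Theorem~\ref{thm:nofreeze}.
\end{remark}

\subsection{Why are binary splits special? Heuristics and proof strategies}
\leavevmode

\smallskip
\noindent\textbf{The last clade is a pair.}
Take an exchangeable binary fragmentation with $\kappa(2)=1$, and let $F_n$ be
the distribution function of its height on $[n]$. Let $G_n(t)$ be the
probability that exactly one pair is unseparated at time $t$. The tree can only
be completed from such a state, so $F_n'=G_n$. Deleting the label $n$ completes
the tree only if that label belongs to the last pair, so
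$F_{n-1}-F_n=\frac2nG_n$. Hence
\[
 F_n'=\frac n2\,(F_{n-1}-F_n),
\]
and the dislocation measure has disappeared. This yields \eqref{eq:fm}. Once
the formula is known, it can be verified one split at a time, and neither
exchangeability nor consistency is needed. For $q\ge3$ the first identity
fails, but the second survives and gives Theorem~\ref{thm:gap}.

\medskip
\noindent\textbf{A cut of a triple separates exactly two pairs.}
In the exchangeable case this says that $\kappa(3)/3=\kappa(2)/2$. It places
$\theta_*$ between $2$ and $3$, and it explains the exponent $3/2$. In
particular, the second moment of $N_t$ is too large to prove \eqref{eq:tail}.

For a general cut measure there is no branching random walk to work with. We
give each block a weight $\Lambda$, the expected number of its ordered pairs
that survive until time $t$, and we study the sum of $\Lambda^p$ over blocks.
The danger is a cut that separates most of the close pairs at once. The weight
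grows while such a cut fails to occur, and this could let rare events carry the
mean. The remedy comes from the fact that a pair is weighted by an exponential
of the same distance that the cuts generate. An entropy inequality
(Lemma~\ref{lem:entropy}) then shows that dangerous cuts are always outweighed
by cuts that spread the weight over both children. The inequality requires that
no single label carries too much weight. Labels that do are controlled by a
second moment, which involves only triples.

\subsection{Examples and applications}
\leavevmode

\smallskip
\noindent\textbf{The beta-splitting family.}
For $\beta>-2$, split in proportions $(x,1-x)$ at a rate proportional to
$x^\beta(1-x)^\beta\dif x$, normalized so that $\kappa(2)=1$. The resulting
shapes include the Yule tree ($\beta=0$) and the uniform binary tree
($\beta=-3/2$). Their heights in graph distance range from logarithmic to
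polynomial \cite{AldousCladograms}, yet their heights in continuous time all
have the same law. For $\beta=-1$ one has $\theta_*/\kappa_*\approx1.951$. The
two largest separation times then coincide with limiting probability about
$0.024$ for $q=3$ and $0.106$ for $q=4$.

\medskip
\noindent\textbf{Last passage on a fixed tree.}
Fix any rooted binary tree with $n$ leaves. Give each internal vertex, whose
two subtrees have $i$ and $j$ leaves, an independent exponential weight of mean
$ij/\binom{i+j}2$. This is a binary fragmentation tree satisfying
\eqref{eq:unit}. The heaviest path from the root to a leaf therefore has a
weight with distribution function $f_n$, whatever the tree.

\medskip
\noindent\textbf{Nonlinear recombination.}
Let $\omega_t$ be a probability measure on $[0,1]^V$, with marginals
$\omega_t^C$, solving the recombination equation of population genetics,
\[
 \partial_t\omega_t=\sum_Cw(C)\bigl(\omega_t^C\otimes\omega_t^{V\setminus C}-\omega_t\bigr).
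\]
The solution is $\omega_t=\E[\bigotimes_{B\in\Pi(t)}\omega_0^B]$; see
\cite{BBS}. Its total variation distance from the product of the one-site
marginals is thus at most $\P(D^*>t)$. Equality holds when $\omega_0$ is the law
of $(U,\dots,U)$ with $U$ uniform. The union bound over pairs goes back, in
discrete time, to Rabani, Rabinovich and Sinclair~\cite{RRS}. By
\eqref{eq:tail}, in continuous time it gives the worst-case distance up to an
absolute constant for \emph{every} crossover law. For exchangeable crossovers
with $d_{ij}=1$, the worst-case distance is exactly $1-f_n(t)$. The size of the
alphabet matters here; see \cite{CLL} for uniform crossover with two alleles.

\medskip
\noindent\textbf{Random tessellations.}
A STIT tessellation \cite{NagelWeiss} of $\R^k$, observed on a finite set of
points $(x_i)$, is a binary fragmentation with $d_{ij}=\|x_i-x_j\|$ for a
suitable norm. The probability that some cell contains two of the points at
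time $t$ is comparable to $\min\{1,\sum_{i<j}e^{-t\|x_i-x_j\|}\}$, uniformly in
the points and in the dimension.

\medskip
\noindent\textbf{Splitting into five parts.}
Let $c=0$ and let $\nu$ be the law of the ranked spacings of four uniform
points. Then $\kappa(2)=2/3$ and $2\kappa'(2)=19/30$, so $\theta_*<2$. At time
$t=3\log n$ the expected number of unseparated pairs tends to $1/2$, while
$\P(D^*_{n,1}>t)\to0$ by Proposition~\ref{prop:ma}. So \eqref{eq:tail} does not
extend to arbitrary multiple splits.

\section{Preliminaries}

\subsection{The backward equation}
For a general fragmentation tree, let $F_B$ be the distribution function of the
height when the process starts from the block $B$.

\begin{lemma}\label{lem:comparison}
For each accessible $B$, let $u_B\colon[0,\infty)\to[0,\infty)$ be continuously
differentiable, with $u_B\equiv1$ if $|B|=1$ and $u_B(0)=0$ otherwise. Suppose
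that
\[
 e_B:=\sum_\rho Q_B(\rho)\Bigl(\prod_{A\in\rho}u_A-u_B\Bigr)-u_B'\ge0
 \qquad\text{for every accessible }B.
\]
Then $F_V\ge u_V$, with equality if every $e_B$ vanishes. If all $u_B$ and at
least one $e_B$ are positive on $(0,\infty)$, then $F_V>u_V$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Conditioning on the first split gives
$F_B'=\sum_\rho Q_B(\rho)(\prod_{A\in\rho}F_A-F_B)$. Writing
$\bar Q_B:=\sum_\rho Q_B(\rho)$, we obtain
\[
 (F_B-u_B)(t)=\int_0^te^{-\bar Q_B(t-s)}
 \Bigl[e_B+\sum_\rho Q_B(\rho)\Bigl(\prod_{A\in\rho}F_A-\prod_{A\in\rho}u_A\Bigr)\Bigr](s)\dif s .
\]
All three assertions follow by induction on $|B|$.
\end{proof}

\subsection{Extremal separation times}
The next result is not needed for Theorems~\ref{thm:exact} and~\ref{thm:det},
nor for the inequalities \eqref{eq:moment} and \eqref{eq:tail}.

\begin{proposition}[{\cite[Theorem~1.1 and Corollary~1.2]{Ma}}]\label{prop:ma}
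Consider a homogeneous fragmentation such that $\nu(\{\mathbf0\})=0$ and
$\theta\kappa'(\theta)-\kappa(\theta)$ has a unique root $\theta_*$ in
$(1,\infty)$. Let $q=r+1\ge2$ and $k\ge1$.
\begin{enumerate}[(i)]
\item If $q=2<\theta_*$, then $(\kappa(2)D^{(j)}_{n,1}-2\log n)_{j\le k}$
converges in law to the $k$ largest atoms of a point process which, given
$W_2$, is Poisson with intensity $\frac12W_2e^{-x}\dif x$.
\item Let $q>\theta_*$, and assume the nonlattice condition: there is no $d>0$
such that, for $\nu$-almost every $\mathbf s$, every positive $s_i$ has
$\log s_i\in d\mathbb Z$. Then
\[
 \bigl(\kappa_*D^{(j)}_{n,r}-\theta_*\log n+\tfrac32\log\log n\bigr)_{j\le k}
\]
converges in law to the $k$ largest atoms of a random translate of the
following process. Take a Poisson process with intensity $e^{-x}\dif x$, and
attach to each atom an independent copy of a point process $\mathcal D_q^\star$
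on $(-\infty,0]$ that has an atom at $0$.
\end{enumerate}
\end{proposition}

\section{Exact height laws}

\subsection{Unit pair rates}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Fix $t>0$ and put $y=e^{-t/2}$. Mark each label independently with probability
$y$, so that $f_m(t)$ is the probability that a block of size $m$ carries at
most one mark. For $m\ge2$, differentiating \eqref{eq:fm} gives
\begin{equation}\label{eq:fprime}
 f_m'(t)=\binom m2y^2(1-y)^{m-2}.
\end{equation}
Let $\rho$ be a partition of a block $B$ of size $m$. Then
$\prod_{A\in\rho}f_{|A|}(t)-f_m(t)$ is the probability that $B$ carries at least
two marks, all in different parts. Retaining only the outcomes with exactly two
marks,
\begin{equation}\label{eq:fsplit}
 \prod_{A\in\rho}f_{|A|}(t)-f_m(t)\ge\operatorname{sep}(\rho)\,y^2(1-y)^{m-2}.
\end{equation}
This is an equality if $\rho$ has two parts, and it is strict otherwise.

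Multiply \eqref{eq:fsplit} by $Q_B(\rho)$ and sum over $\rho$. By
\eqref{eq:unit} and \eqref{eq:fprime}, the functions $u_B=f_{|B|}$ satisfy
$e_B\ge0$. Moreover, $e_B$ vanishes if $B$ only has binary splits and is
positive on $(0,\infty)$ otherwise. Lemma~\ref{lem:comparison} gives both
statements about $\P(D^*\le t)$.

Finally, $f_n$ is the distribution function of the second largest of $n$
independent exponential variables of mean $2$. The spacings of these variables
are independent, and the first $n-1$ of them have means
$2/n,2/(n-1),\dots,2/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Erosion and the dislocations in question both produce two parts, so
Theorem~\ref{thm:exact} applies. When $s_1+s_2=1$ we have
$1-s_1^2-s_2^2=2s_1s_2$ and $1-s_1^3-s_2^3=3s_1s_2$. Hence
$\kappa(2)/2=\kappa(3)/3$. By Rolle's theorem,
$\theta\kappa'(\theta)-\kappa(\theta)$ has a root in $(2,3)$, and the root is
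unique because $\kappa$ is strictly concave. So Proposition~\ref{prop:ma}(i)
applies. Taking $t=2\log(n/u)$ in \eqref{eq:fm} and letting $n\to\infty$ gives
\[
 \E\bigl[e^{-u^2W_2/2}\bigr]=(1+u)e^{-u},\qquad u>0 .
\]
On the other hand, differentiating the classical identity
\[
 \sqrt{2/\pi}\int_0^\infty e^{-ax^2/2-u^2/(2x^2)}\dif x=a^{-1/2}e^{-u\sqrt a}
\]
at $a=1$ gives $\E[e^{-u^2/(2\chi_3^2)}]=(1+u)e^{-u}$. This identifies $W_2$.
The ranked atoms of the limit in Proposition~\ref{prop:ma}(i) are distributed as
$\log(W_2/2)-\log(\mathsf E_1+\dots+\mathsf E_j)$, $j\ge1$, with $W_2$
independent of $(\mathsf E_j)$. This proves the last assertion.
\end{proof}

\subsection{The determinantal bound}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $\mathsf K_B:=(e^{-td_{ij}/2})_{i,j\in B}$ and $u_B(t):=\det\mathsf K_B$.
The matrix $\mathsf K_B$ is an entrywise product over the cuts $C$. The factor
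associated with $C$ equals $e^{-tw(C)/2}$ on pairs separated by $C$ and $1$
elsewhere. Each factor is positive semidefinite, hence so is $\mathsf K_B$. Thus
$u_B\ge0$, and the boundary conditions of Lemma~\ref{lem:comparison} hold.

Let $C$ divide $B$ into nonempty parts $A$ and $A'$, and let $\mathsf K_{AA'}$
be the corresponding off-diagonal block. For $x\in[0,1]$, put
\[
 \phi_C(x):=\det\begin{pmatrix}\mathsf K_A&\sqrt x\,\mathsf K_{AA'}\\
 \sqrt x\,\mathsf K_{AA'}^{\top}&\mathsf K_{A'}\end{pmatrix}.
\]
Then $\phi_C(0)=u_Au_{A'}$ and $\phi_C(1)=u_B$. The chain rule gives
$u_B'=-\sum_Cw(C)\phi_C'(1)$, where the sum is over the cuts that divide $B$.
Therefore
\[
 e_B=\sum_Cw(C)\bigl[\phi_C(0)-\phi_C(1)+\phi_C'(1)\bigr],
\]
and it suffices to show that each $\phi_C$ is convex.

The matrix defining $\phi_C(x)$ is a convex combination of its values at $0$ and
$1$, so it is positive semidefinite. If $\mathsf K_A$ or $\mathsf K_{A'}$ is
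singular, then $\phi_C\equiv0$. Otherwise, taking a Schur complement gives
\[
 \phi_C(x)=\phi_C(0)\prod_l(1-x\sigma_l^2),
\]
where the $\sigma_l\in[0,1]$ are the singular values of
$\mathsf K_A^{-1/2}\mathsf K_{AA'}\mathsf K_{A'}^{-1/2}$. A product of
nonnegative nonincreasing affine functions is convex. This proves the
inequality. Under the additional hypothesis, $\mathsf K_{AA'}$ has rank one
whenever $w(C)>0$. Then $\phi_C$ is affine and $e_B=0$.
\end{proof}

\section{Absence of freezing for arbitrary cut measures}

This section proves Theorem~\ref{thm:nofreeze}. Until
Section~\ref{sec:conclusion}, we fix $p\in(1,3/2)$, a set $B\subset V$ with at
least two labels, and a remaining time $\tau>0$. All labels range over $B$. Put
\[
 R_i:=\sum_{j\ne i}e^{-\tau d_{ij}},\qquad
 \Lambda:=\sum_iR_i,\qquad
 \mu_{ij}:=\frac{e^{-\tau d_{ij}}}\Lambda\mathbf 1_{\{i\ne j\}},\qquad
 \pi_i:=\frac{R_i}\Lambda,\qquad
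 T_{ij}:=\frac{\mu_{ij}}{\pi_i}.
\]
Thus $\mu$ is a symmetric probability measure on ordered pairs, with marginal
$\pi$, and $T$ is a Markov kernel that is reversible for $\pi$. For a cut $C$,
define
\[
 a:=\sum_{i,j\in C}\mu_{ij},\qquad
 b:=\sum_{i,j\notin C}\mu_{ij},\qquad
 z_i:=\sum_{j:\,C\text{ separates }i,j}\mu_{ij},\qquad
 z:=\sum_iz_i=1-a-b .
\]
For a function $X$ of the cut, write $\langle X\rangle:=\sum_Cw(C)X(C)$. We will
see that the drift of $\Lambda^p$ is $\Lambda^p\langle\Phi_p\rangle$, where
\[
 \Phi_p=\Phi_p(a,b):=a^p+b^p-1+p(1-a-b).
\]
The letters $K$ and $\eta$ denote positive constants that depend only on $p$
and may change from line to line.

\subsection{The effect of a single cut}
The number $z$ is the probability that $C$ separates the ends of one step of
the stationary chain with kernel $T$. Let $z^{(2)}$ be the same probability for
two steps, and $z^{(\infty)}$ the same probability for two independent samples
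from $\pi$.

\begin{lemma}\label{lem:onecut}
We have
\begin{align}
 \Phi_p&\le(p-1)(z^2-ab),\label{eq:crude}\\
 \Phi_p&\le\tfrac{p-1}2\bigl(3z-2z^{(\infty)}-z^{(2)}\bigr)-\eta\,ab.\label{eq:fine}
\end{align}
Inequality \eqref{eq:crude} holds for all $a,b,z\ge0$ with sum one.
\end{lemma}

\begin{proof}
Since $(1-z)^{p-1}\le1-(p-1)z$, we have
\begin{equation}\label{eq:taylor}
 (1-z)^p-1+pz\le(p-1)z^2 .
\end{equation}
Also,
\[
 (a+b)^p-a^p-b^p=\int_0^a\!\!\int_0^bp(p-1)(x+y)^{p-2}\dif y\dif x\ge(p-1)ab .
\]
Together these give \eqref{eq:crude}.

For \eqref{eq:fine}, we may assume that $\sigma:=\pi(C)\in(0,1)$. Put
$\bar\sigma:=1-\sigma$ and $\delta:=\sigma^2-a$. Since $\sigma=a+z/2$, we have
$b=\bar\sigma^2-\delta$ and $z=2\sigma\bar\sigma+2\delta$. The bound
$(1+x)^{3/2}\le(1+x)(1+x/2)$, valid for $x\ge-1$, yields
\[
 a^{3/2}\le\sigma^3-\tfrac32\sigma\delta+\frac{\delta^2}{2\sigma},\qquad
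 b^{3/2}\le\bar\sigma^3-\tfrac32\bar\sigma\delta+\frac{\delta^2}{2\bar\sigma}.
\]
As $\sigma^3+\bar\sigma^3+3\sigma\bar\sigma=1$, it follows that
$\Phi_{3/2}\le\frac32\delta+\delta^2/(2\sigma\bar\sigma)$.

Let $f:=\mathbf 1_C-\sigma$, viewed in $L^2(\pi)$. Then
$\|f\|^2=\sigma\bar\sigma$, and the inner product of $f$ and $Tf$ is $-\delta$.
By Cauchy--Schwarz, $\delta^2/(\sigma\bar\sigma)\le\|Tf\|^2$. Moreover
$z^{(\infty)}=2\sigma\bar\sigma$ and $z^{(2)}=2\sigma\bar\sigma-2\|Tf\|^2$. Hence
\begin{equation}\label{eq:threehalves}
 \Phi_{3/2}\le\tfrac34\bigl(z-z^{(\infty)}\bigr)
 +\tfrac14\bigl(z^{(\infty)}-z^{(2)}\bigr)
 =\tfrac14\bigl(3z-2z^{(\infty)}-z^{(2)}\bigr).
\end{equation}
Finally, put $\vartheta:=2(p-1)\in(0,1)$ and
$\psi(x):=1-\vartheta+\vartheta x^{1/2}-x^{\vartheta/2}$. Then
\[
 \vartheta\,\Phi_{3/2}-\Phi_p=a\,\psi(a)+b\,\psi(b).
\]
The function $\psi$ decreases strictly on $[0,1]$ to $\psi(1)=0$, and
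$\min\{a,b\}\le1/2$. So the right side is at least $\psi(1/2)\,ab$. With
\eqref{eq:threehalves}, this proves \eqref{eq:fine}.
\end{proof}

\subsection{Summing over cuts}
The next two lemmas use the relation between $\mu$ and $w$. The first holds for
every block, but it is too weak to be combined directly with \eqref{eq:crude}.

\begin{lemma}[Exchanging partners]\label{lem:switch}
We have $\langle z^2\rangle\le4\langle ab\rangle+4\sum_i\langle z_i^2\rangle$.
\end{lemma}

\begin{proof}
Expand $z^2$ and $ab$ as sums over two ordered pairs. The terms of $z^2$ in
which the pairs share a label contribute at most $4\sum_iz_i^2$. We compare the
remaining terms for each set of four distinct labels.

Such a set has three pairings. If the $m$-th pairing is $\{i,j\},\{k,l\}$, put
$P_m:=\mu_{ij}\mu_{kl}$, and let $w_m$ be the total rate of cuts that divide the
set into $\{i,j\}$ and $\{k,l\}$. Let $w_0$ be the total rate of cuts that
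isolate one of the four labels, and put $\bar w:=w_1+w_2+w_3$. Then
\[
 d_{ij}+d_{kl}=w_0+2(\bar w-w_m).
\]
So $(P_1,P_2,P_3)$ and $(w_1,w_2,w_3)$ are ordered in the same way, and
Chebyshev's sum inequality gives $\bar w\sum_mP_m\le3\sum_mP_mw_m$. The set
therefore contributes
\[
 8\sum_{m=1}^3P_m(\bar w-w_m)\le16\sum_{m=1}^3P_mw_m
\]
to $\langle z^2\rangle$. It contributes exactly $4\sum_mP_mw_m$ to
$\langle ab\rangle$.
\end{proof}

Put $\Theta(x):=\min\{x^2,x^{-1/2}\}$ for $x>0$.

\begin{lemma}[Entropy inequality]\label{lem:entropy}
If $\pi_i\le e^{-5}\Theta(\Lambda)$ for every $i$, then
\[
 \bigl\langle3z-2z^{(\infty)}-z^{(2)}\bigr\rangle\le22\sum_i\langle z_i^2\rangle .
\]
\end{lemma}

\begin{proof}
\step1 We rewrite both sides in terms of relative entropies. For all $i,k$,
including $i=k$, put
\[
 g_{ik}:=\log\frac{e^{-\tau d_{ik}}}{\Lambda\pi_i\pi_k},\qquad
 L_i:=g_{ii}=\log\frac1{\Lambda\pi_i^2}.
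\]
The hypothesis gives $L_i\ge10$. We have
$\tau d_{ik}=\frac12(L_i+L_k)-g_{ik}$ for all $i,k$, and
$T_{ik}=\pi_ke^{g_{ik}}$ for $i\ne k$. Define
\[
 I_j:=\sum_iT_{ji}g_{ij},\qquad
 J_j:=\sum_{i,k}T_{ji}T_{jk}g_{ik},\qquad
 I:=\sum_j\pi_jI_j,\qquad
 G:=\sum_{i,k}\pi_i\pi_kg_{ik}.
\]
Here $I_j$ is the relative entropy of $T_{j\,\cdot}$ with respect to $\pi$, so
$I_j\ge0$.

Each of $\langle z\rangle$, $\langle z^{(2)}\rangle$ and
$\langle z^{(\infty)}\rangle$ is the mean of $d$ under a coupling of $\pi$ with
itself. The terms $\frac12(L_i+L_k)$ therefore cancel, and
\[
 \tau\bigl\langle3z-2z^{(\infty)}-z^{(2)}\bigr\rangle
 =-2I+2G+\sum_j\pi_j(J_j-I_j).
\]
The cuts that separate $j$ from both $i$ and $k$ have total rate
$(d_{ij}+d_{jk}-d_{ik})/2$. Hence
\[
 2\tau\langle z_j^2\rangle=\pi_j^2\,(L_j-2I_j+J_j).
\]
Put $\epsilon_j:=11\pi_j\le1/2$. The assertion of the lemma is now
\begin{equation}\label{eq:goal}
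 -2I+2G+\sum_j\pi_j\bigl[(1-\epsilon_j)(J_j-I_j)+\epsilon_jI_j-\epsilon_jL_j\bigr]\le0 .
\end{equation}

\step2 We bound the off-diagonal terms using $\log x\le x-1$. For $i\ne k$ we
have $\pi_i\pi_kg_{ik}\le\mu_{ik}-\pi_i\pi_k$. Summing and adding the diagonal
gives
\begin{equation}\label{eq:G}
 G\le\sum_i\pi_i^2(1+L_i).
\end{equation}
Similarly, for $i\ne j$,
\[
 \sum_{k\ne i,j}T_{jk}(g_{ik}-g_{jk})
 =\sum_{k\ne i,j}T_{jk}\log\frac{T_{ik}}{T_{jk}}
 \le\sum_{k\ne i,j}(T_{ik}-T_{jk})\le T_{ji}.
\]
Add the term $k=i$ and average over $i$ with weights $T_{ji}$. This gives
\begin{equation}\label{eq:J}
 J_j-I_j\le\sum_{i\ne j}T_{ji}^2\,(1+L_i-g_{ij}).
\end{equation}

\step3 The right side of \eqref{eq:J} comes from two-step paths that return to
their starting point. We claim that, for $i\ne j$,
\begin{equation}\label{eq:backtrack}
 T_{ji}(1+L_i-g_{ij})\le\tfrac32(g_{ij}-1)_++8\pi_iL_i .
\end{equation}
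Write $g:=g_{ij}$ and $\ell:=\log(1/\pi_i)\ge5$. Then $T_{ji}=e^{g-\ell}$, so
$g\le\ell$. The function $g\mapsto e^g(1+L_i-g)$ increases on $(-\infty,L_i]$.
For $g\le2$, the left side of \eqref{eq:backtrack} is therefore at most
$e^2\pi_iL_i\le8\pi_iL_i$.

Now let $2\le g\le\ell$. The bound $\pi_i\le e^{-5}\Lambda^2$ gives
$L_i\le\frac52(\ell-1)$, so the left side is at most
$e^{g-\ell}(\frac52\ell-\frac32-g)$. This is a convex function of
$g\in[2,\ell]$. It equals $\frac32(\ell-1)$ at $g=\ell$, and it is at most
$9e^{-3}<\frac32$ at $g=2$. It thus lies below $\frac32(g-1)$, which proves
\eqref{eq:backtrack}.

\step4 We have $(g-1)_+\le g-1+e^{-g}$ for all real $g$, and
$\sum_iT_{ji}e^{-g_{ij}}=\sum_{i\ne j}\pi_i\le1$. So \eqref{eq:J} and
\eqref{eq:backtrack} imply
\[
 J_j-I_j\le\tfrac32I_j+8\sum_iT_{ji}\pi_iL_i .
\]
The right side is nonnegative, so it also bounds $(1-\epsilon_j)(J_j-I_j)$.
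Using \eqref{eq:G}, $\pi T=\pi$ and $\epsilon_j\le1/2$, we find that the left
side of \eqref{eq:goal} is at most
\[
 \bigl(-2+\tfrac32+\tfrac12\bigr)I+\sum_i\pi_i^2\bigl(2+2L_i+8L_i-11L_i\bigr)
 =\sum_i\pi_i^2(2-L_i)\le0 .\qedhere
\]
\end{proof}

\subsection{Blocks with heavy labels}
Put $\zeta:=e^{-5}72^{-3}$. Call $i$ \emph{heavy} if
$\pi_i>\zeta\Theta(\Lambda)$, and let $H$ be the set of heavy labels. Define
\[
 \mathcal E:=\sum_i\langle z_i^2\rangle+\sum_{i\in H}\frac{\langle z_i^2\rangle}{\pi_i}.
\]

\begin{proposition}\label{prop:drift}
For every $B$ and $\tau$, we have
$\langle\Phi_p\rangle\le-\eta\langle z^2\rangle+K\mathcal E$.
\end{proposition}

\begin{proof}
Let $U:=B\setminus H$ and $m:=\sum_{i,j\in U}\mu_{ij}$. Write $a=a'+a''$,
$b=b'+b''$ and $z=z'+z''$, where a single prime denotes the contribution of
pairs inside $U$. Thus $a'+b'+z'=m$. Since $z''\le2\sum_{i\in H}z_i$ and
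$\pi(H)\le1-m$, Cauchy--Schwarz gives
\begin{equation}\label{eq:heavy}
 \langle(z'')^2\rangle\le4(1-m)\,\mathcal E .
\end{equation}
If $m>0$, the preceding lemmas can be applied to $U$ in place of $B$. The
quantities $\Lambda,a,b,z$ then become $m\Lambda,a'/m,b'/m,z'/m$, and the new
values of $\pi_i$ and $z_i$ are at most $\pi_i/m$ and $z_i/m$. In particular,
Lemma~\ref{lem:switch} gives
$\langle(z')^2\rangle\le4\langle a'b'\rangle+4\mathcal E$, which is also true
when $m=0$. Together with \eqref{eq:heavy}, this yields
\begin{equation}\label{eq:zsquare}
 \langle z^2\rangle\le8\langle a'b'\rangle+16\,\mathcal E .
\end{equation}

Suppose first that $m\le1/72$. We have $a'b'\le m\min\{a,b\}$. Also
$\min\{a,b\}\le4ab+z^2$, because either $\max\{a,b\}\ge1/4$, or else $z\ge1/2$
and $\min\{a,b\}\le1/4$. So \eqref{eq:zsquare} gives
\[
 \langle z^2\rangle\le\tfrac49\langle ab\rangle+\tfrac19\langle z^2\rangle+16\,\mathcal E,
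 \qquad\text{that is,}\qquad
 \langle ab\rangle\ge2\langle z^2\rangle-36\,\mathcal E .
\]
The assertion now follows from \eqref{eq:crude}.

Suppose next that $m>1/72$. For $i\in U$,
\[
 \pi_i/m\le72\,\zeta\,\Theta(\Lambda)\le e^{-5}m^2\Theta(\Lambda)\le e^{-5}\Theta(m\Lambda).
\]
Hence Lemma~\ref{lem:entropy} applies to $U$. Combined with \eqref{eq:fine}, it
gives
\[
 \bigl\langle m\,\Phi_p(a'/m,b'/m)\bigr\rangle\le-\eta\langle a'b'\rangle+K\mathcal E .
\]
The function $\Phi_p$ is convex in $(a,b)$. Applying \eqref{eq:crude} to the
pairs that meet $H$, we get
\[
 \Phi_p(a,b)\le m\,\Phi_p\Bigl(\frac{a'}m,\frac{b'}m\Bigr)
 +(1-m)\,\Phi_p\Bigl(\frac{a''}{1-m},\frac{b''}{1-m}\Bigr)
 \le m\,\Phi_p\Bigl(\frac{a'}m,\frac{b'}m\Bigr)+\frac{(z'')^2}{1-m},
\]
where the last term is absent if $m=1$. Summing over cuts and using
\eqref{eq:heavy} and \eqref{eq:zsquare} completes the proof.
\end{proof}

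We next express the error in terms of individual labels. Put
\[
 \alpha_1:=1+\frac{p-1}3,\qquad\alpha_2:=2p-1,
 \qquad\text{so that}\quad1<\alpha_1<p<\alpha_2<2 .
\]
For every $i$, we have
$\Lambda^{p-2}\le R_i^{p-2}\le R_i^{\alpha_1-2}+R_i^{\alpha_2-2}$. If $i$ is
heavy, then $R_i>\zeta\min\{\Lambda^3,\Lambda^{1/2}\}$, so
$\Lambda\le K\max\{R_i^{1/3},R_i^2\}$. In that case
\[
 \Lambda^{p-2}/\pi_i=\Lambda^{p-1}/R_i\le K\bigl(R_i^{\alpha_1-2}+R_i^{\alpha_2-2}\bigr).
\]
Therefore
\begin{equation}\label{eq:error}
 \Lambda^p\,\mathcal E\le K\sum_i\bigl(R_i^{\alpha_1-2}+R_i^{\alpha_2-2}\bigr)
 \bigl\langle(\Lambda z_i)^2\bigr\rangle .
\end{equation}

\subsection{From drift to moments}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:nofreeze}]
\step1 We construct a supermartingale. Fix $t>0$. At time $s\in[0,t]$, apply the
preceding notation to each non-singleton block $B$ of $\Pi(s)$, with
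$\tau=t-s$. Write $\Lambda_B(s)$ for its weight, and put $R_i(s):=0$ if $\{i\}$
is a block. Let $M(s):=\sum_B\Lambda_B(s)$. Then
\[
 M(0)=2\lambda_t=:M_0,\qquad M(t)=2N_t .
\]
All these processes are sums of the martingales
\[
 \mathbf 1_{\{i,j\text{ share a block of }\Pi(s)\}}\,e^{-(t-s)d_{ij}} .
\]
Between jumps, $\Lambda_B$ grows at speed $\Lambda_B\langle z\rangle$, and $R_i$
grows at speed $\Lambda_B\langle z_i\rangle$ for $i\in B$. When $B$ is cut by
$C$, its weight is replaced by the two weights $a\Lambda_B$ and $b\Lambda_B$,
and $R_i$ drops by $\Lambda_Bz_i$. We can now read off three drifts.

First, the drift of $\sum_B\Lambda_B^p$ is
$\sum_B\Lambda_B^p\langle\Phi_p\rangle$. Second, by \eqref{eq:taylor} and
$\Lambda_B\le M$, the drift of $M^p$ is
\[
 \sum_B\bigl\langle(M-\Lambda_Bz)^p-M^p+pM^{p-1}\Lambda_Bz\bigr\rangle
 \le\sum_BM^{p-2}\Lambda_B^2\langle z^2\rangle
 \le\sum_B\Lambda_B^p\langle z^2\rangle .
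\]
Third, for $\alpha\in(1,2)$ and $i\in B$, Taylor's formula bounds the drift of
$R_i^\alpha$ from below:
\[
 \bigl\langle(R_i-\Lambda_Bz_i)^\alpha-R_i^\alpha+\alpha R_i^{\alpha-1}\Lambda_Bz_i\bigr\rangle
 \ge\frac{\alpha(\alpha-1)}2R_i^{\alpha-2}\bigl\langle(\Lambda_Bz_i)^2\bigr\rangle .
\]
By Proposition~\ref{prop:drift} and \eqref{eq:error}, there are constants $K'$
and $K''$, depending only on $p$, such that
\[
 M^p+K'\sum_B\Lambda_B^p-K''\sum_{i\in V}\bigl(R_i^{\alpha_1}+R_i^{\alpha_2}\bigr)
\]
has nonpositive drift on $[0,t)$. The state space is finite and this expression
is smooth in $s\in[0,t]$, so Dynkin's formula applies. Since the $R_i(t)$ are
integers, $R_i(t)^{\alpha_1}\le R_i(t)^{\alpha_2}$. We obtain
\begin{equation}\label{eq:dynkin}
 \E[(2N_t)^p]\le(1+K')M_0^p+2K''\sum_{i\in V}\E\bigl[R_i(t)^{2p-1}\bigr].
\end{equation}

\step2 We bound the last sum by counting triples. A cut that divides three
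labels separates exactly two of their three pairs. So distinct labels $i,j,k$
share a block at time $t$ with probability $e^{-t(d_{ij}+d_{jk}+d_{ik})/2}$.
Let $\mathsf A$ be the symmetric matrix with off-diagonal entries
$e^{-td_{ij}/2}$ and zero diagonal. Then $\tr\mathsf A^2=M_0$, and
\[
 \sum_i\E[R_i(t)]=M_0,\qquad
 \sum_i\E[R_i(t)^2]=\tr\mathsf A^2+\tr\mathsf A^3\le M_0+M_0^{3/2}.
\]
By H\"older's inequality,
\[
 \sum_i\E\bigl[R_i(t)^{2p-1}\bigr]
 \le M_0^{3-2p}\bigl(M_0+M_0^{3/2}\bigr)^{2p-2}\le M_0+M_0^p .
\]
Inserting this in \eqref{eq:dynkin} proves \eqref{eq:moment}; the case $t=0$ is
trivial.

\step3 The upper bound in \eqref{eq:tail} is Markov's inequality. For the lower
bound, H\"older's inequality and \eqref{eq:moment} give
\[
 \P(N_t>0)\ge\Bigl(\frac{\lambda_t^p}{\E[N_t^p]}\Bigr)^{1/(p-1)}
 \ge(2K_p)^{-1/(p-1)}\min\{1,\lambda_t\},
\]
and we may take $p=5/4$.

\step4 It remains to exclude $p=3/2$. The tree $\CTCS(n)$ is the binary
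fragmentation with
\[
 w(C)=\int_0^1x^{|C|}(1-x)^{n-|C|}\frac{\dif x}{2x(1-x)},
 \qquad\varnothing\ne C\subsetneq[n],
\]
for which $d_{ij}=1$ whenever $i\neq j$. At $t=2\log n$ we have
$\lambda_t\to1/2$. By Proposition~\ref{prop:ma}(i), $N_t$ converges in law to a
Poisson variable with random mean $W_2/2$. Fatou's lemma and Jensen's inequality
give
\[
 \liminf_{n\to\infty}\E[N_t^{3/2}]\ge\E[(W_2/2)^{3/2}],
\]
which is infinite by Corollary~\ref{cor:explicit}.
\end{proof}

\section{The first gap above the freezing threshold}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
\step1 We prove (i). Let $Y_t$ be the number of $q$-subsets of $[n]$ that are
contained in a block at time $t$. On the event $\{D^*_{n-1,r}\le t<D^*_{n,r}\}$
there is such a subset, and every such subset contains $n$. The block of $n$ in
$[n]$ then has exactly $q$ labels. So this event occurs if and only if $Y_t=1$
and the unique unseparated $q$-set contains $n$. By exchangeability,
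\[
 \P\bigl(D^*_{n-1,r}\le t<D^*_{n,r}\bigr)=\frac qn\,\P(Y_t=1)
 =\frac qn\,\P\bigl(D^{(2)}_{n,r}\le t<D^{(1)}_{n,r}\bigr).
\]
Integrating over $t$ gives
\begin{equation}\label{eq:meangap}
 \E\bigl[D^{(1)}_{n,r}-D^{(2)}_{n,r}\bigr]=\frac{v_n}q,
 \qquad\text{where}\quad v_n:=n\,\E\bigl[D^*_{n,r}-D^*_{n-1,r}\bigr].
\end{equation}
Now $D^{(2)}_{n,r}$ is the first time at which $Y_t\le1$. If $Y_t=0$ at that
time, the gap vanishes. Otherwise, by the strong Markov property, the gap is
exponential with rate $\kappa(q)$. By \eqref{eq:meangap}, the second case has
probability $\kappa(q)v_n/q$. This proves (i).

\step2 We identify the limit of $v_n$. By Proposition~\ref{prop:ma}(ii), the gap
converges in law. Applying (i) at a positive continuity point of the limit law
shows that $v_n$ converges to some $v$. Summing the increments gives
$\E[D^*_{n,r}]/\log n\to v$.

By the same proposition, $D^*_{n,r}/\log n\to\theta_*/\kappa_*$ in probability.
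These variables are uniformly integrable, because
$\P(D^*_{n,r}>t)\le n^qe^{-\kappa(q)t}$. Hence $v=\theta_*/\kappa_*$, and (i)
gives the limit asserted in (ii). We have $\varrho_q<1$ because $\theta_*$ is
the unique maximizer of $\kappa(\theta)/\theta$.

\step3 Finally, let $\mathsf\Delta$ be the first gap of the limiting decorated
process, and put $S(y):=\P(\mathcal D_q^\star([-y,0])=1)$. The random
translation does not affect $\mathsf\Delta$. We have $\mathsf\Delta>y$ exactly
when two things happen: the largest Poisson atom $x$ is the only one in
$[x-y,\infty)$, and its decoration has a single atom in $[-y,0]$. By the Mecke
formula,
\[
 \P(\mathsf\Delta>y)=S(y)\int_\R e^{-x}\exp\{-e^{-(x-y)}\}\dif x=S(y)\,e^{-y}.
\]
Step~2 shows that $\P(\mathsf\Delta>y)=\varrho_q\,e^{-\kappa(q)y/\kappa_*}$.
Comparing the two expressions completes the proof.
\end{proof}

\end{document}
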